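\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\fee}{\mathrm{fee}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{Nearly Instance-Optimal Online Transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online transportation problem, cars arriving in a metric space must be assigned at once to $m$ parking garages of limited capacity. The best deterministic competitive ratio is linear in $m$ in the worst case, but it can be far smaller for a particular set $G$ of garages. Let $\mu$ be the largest ratio of minimum spanning tree weight to diameter over the subsets of $G$. For every $G$ and all capacities, no deterministic algorithm is better than $\mu$-competitive. We give a deterministic algorithm with competitive ratio $O(\mu)+\log^{O(1)}m$. It is therefore within a constant factor of optimal on every set of garages whose optimal ratio exceeds a fixed power of $\log m$. The same algorithm never pays more than $\log^{O(1)}m$ times the optimum plus a constant number of tours of $G$.
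\end{abstract}

\section{Introduction}

We begin with the problem and the parameter in which we measure it.

\paragraph{Online Transportation Problem Definition:}
A set $G$ of $m\ge2$ garages at distinct points of a metric space $(X,d)$ is known in advance. Garage $g$ has $c_g\ge1$ parking spaces. Up to $k=\sum_g c_g$ cars arrive one at a time at points of $X$. Each car must be given an empty space, immediately and permanently, at a cost equal to its distance from that space. The goal is to minimize the total cost, and $\Opt$ denotes the offline minimum. Writing $\mst(A)$ for the weight of a minimum spanning tree of $A$, we define
\[
\mu=\max_{A\subseteq G,\ |A|\ge2}\frac{\mst(A)}{\diam(A)},\qquad\text{so that}\qquad 1\le\mu\le m-1 .
\]

\subsection{The Story So Far}

With unit capacities the problem is online metric matching, whose optimal deterministic ratio is $2m-1$ \cite{KP93,KMV94}. Kalyanasundaram and Pruhs \cite{KP98} conjectured that capacities do not change this. The first linear bound, $8m-5$, is due to Harada and Itoh \cite{HI25}. Arndt, Moseley, Pruhs and Uetz \cite{AMPU26} obtained $8m-7$ with a simpler algorithm. The leading constant has since been lowered to about $6.66$ \cite{SDR26} and then to about $5.64$ \cite{J26}.

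The lower bound of $2m-1$ comes from a star, and it says little about other sets of garages. Nayyar and Raghvendra \cite{NR17} introduced the parameter $\mu$, with tours in place of spanning trees. They proved a lower bound of $\Omega(\mu)$ for every set of garages, and showed that the Robust Matching algorithm of Raghvendra \cite{R16} is $O(\mu\log^2k)$-competitive. This leaves a multiplicative gap on every metric, and the gap grows with the capacities. Das and Raghvendra \cite{DR26} recently proved the bound $O(m^{1-1/q})$ for metrics of fixed doubling dimension $q>1$. This matches the worst value of $\mu$ in that class, though not the value of $\mu$ for a given $G$.

\subsection{Our Contribution}

We replace the factor $m$ of \cite{AMPU26} by the lower bound $\mu$, at the price of an additive term that does not depend on the capacities.

\begin{theorem}\label{thm:main}
There is a deterministic online transportation algorithm whose cost, for all garages, capacities and arrivals, is at most
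\[
O\bigl(\min\{\mu\cdot\Opt,\ \mst(G)\}\bigr)+\log^{O(1)}m\cdot\Opt .
\]
In particular, its competitive ratio is $O(\mu)+\log^{O(1)}m$.
\end{theorem}

Both terms of the minimum are needed for every $G$, in the sense of Theorem~\ref{thm:lower}. The ratio is always $O(m)$, and it recovers the bound $O(m^{1-1/q})$. For garages on a tree with $\ell$ leaves it is $O(\ell)+\log^{O(1)}m$, since there $\mu\le\ell$. The second term of the minimum says that a deterministic algorithm is polylogarithmically competitive once it is granted a constant number of free tours of the garages.

Following \cite{AMPU26}, who took the idea from \cite{ABNPS19}, we design our algorithms for a relaxed problem.

\paragraph{Itinerant Car Problem Definition:}
The input is unchanged, but after each arrival the algorithm may move any cars between spaces. It pays for all movement.

\medskip
Our algorithm combines two mechanisms. As in \cite{AMPU26}, a car can \emph{walk} along a route, park, be evicted, and continue. Walking is efficient, but on its own it lets errors accumulate, as the greedy algorithm does. A car can also \emph{commit} to an execution of Robust Matching, which corrects such errors. A car commits only after a region much larger than its Robust Matching net cost has been searched. Commits then account for a small fraction of all movement, and this in turn limits the number of walks. The main difficulty is to make all walks, at all scales, share $O(1)$ traversals of the relevant part of a spanning tree.

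Section~\ref{sec:routes} builds routes with this property. Section~\ref{sec:icp} gives itinerant algorithms $\mathcal A$ and $\mathcal B$, one for each term of the minimum. Section~\ref{sec:otp} combines them into a transportation algorithm $\mathcal C$.

We have not optimized the constants, the power of $\log m$, or the running time, and we do not improve the leading constant on stars. Some additive term is necessary, because on the line $\mu=1$ and the ratio is $\Omega(\sqrt{\log m})$ \cite{PS23}. We do not determine its correct order. In particular, we leave open whether $O(\mu+\log m)$ is achievable.

\subsection{Other Related Results}

For matching on the line, Robust Matching is $O(\log m)$-competitive \cite{R18}. Randomized algorithms achieve $O(\log^2m)$ on general metrics, both for matching \cite{BBGN14} and for transportation \cite{KPS23}. Eviction by priority is also used in \cite{BBGN14}. The only outside result that we need, apart from linear programming duality, is the following.

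\begin{theorem}[Awerbuch and Peleg \cite{AP90}]\label{thm:ap}
For every $m$-point metric and $\pi>0$ there is a family of clusters of diameter $O(\pi\log m)$ such that every ball of radius $\pi$ lies in some cluster and every point lies in $O(\log m)$ clusters.
\end{theorem}

\section{Search Routes}\label{sec:routes}

In this section we build, before any car arrives, a hierarchy of groups of garages. Lemma~\ref{lem:pack} shows that traversing every group once is cheap. Lemma~\ref{lem:pool} shows that every ball is covered by groups that are cheap to visit.

Let $B(x,\rho)$ be the set of garages within distance $\rho$ of $x$. Fix $\Lambda=O(\log^2m)$ so that $\sqrt\Lambda/L$ exceeds a sufficiently large absolute constant, where $L=\log_2(m\Lambda)$. The hierarchy has a parameter $z\ge\Lambda^2$. The notation $\tO$ hides powers of $L$, and never hides a dependence on $z$. For each integer \emph{level} $j$ put
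\[
\lambda_j=\Lambda^j,\qquad D_j=\sqrt\Lambda\,\lambda_j,\qquad Z_j=z\lambda_j .
\]

\subsection{The Hierarchy}

An \emph{item} is a nonempty set of garages with a \emph{location} in $G$, a \emph{radius} and a \emph{fee}. A single garage is an item located at itself, with radius and fee zero. All other items are called \emph{groups}. Distances between items, and membership of items in balls, refer to locations. For a set $Q$ of items, let $\tau(Q)$ be the length of a shortest closed tour of their locations plus their total fee.

We construct linearly ordered partitions $P_j$ of $G$ into items, with $\rad(v)\le\fee(v)\le\lambda_j$ for $v\in P_j$. While $\lambda_j$ is below the least distance between garages, $P_j$ consists of the single garages, in the order in which Prim's algorithm reaches them. The \emph{parent} of $v\in P_j$ is its nearest earlier item, and $\ell_j(v)$ is their distance. This makes $P_j$ a rooted tree. The root has a dangling parent edge of infinite length. The \emph{credit} of $v$ is $c_j(v)=\ell_j(v)+\fee(v)$.

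Let $T_j(x,\rho)$ be the value of $\tau$ on the items of $P_j$ in $B(x,\rho)$, and let
\[
f_j(x)=\min\{\rho\ge\lambda_j/\Lambda^3:\ T_j(x,\rho)\ge Z_j\},
\]
which is $\infty$ if there is no such $\rho$. The function $f_j$ is 1-Lipschitz or identically infinite.

\paragraph{Construction of $P_{j+1}$:} We drop the subscript $j$.
\begin{enumerate}
\item \emph{Hubs.} Scan the garages $h$ with $f(h)\le2D$ in order of increasing $f$. Make $h$ a hub if $B(h,2f(h))$ is disjoint from the corresponding balls of the earlier hubs. Every scanned garage $x$ then has a hub within distance $4f(x)$.

\item \emph{Removal.} An item $v$ is \emph{crowded} if $f(v)\le\lambda$. Let $A_0$ be the set of items that lie on the path of length $\lambda$ from a crowded item toward the root. Delete $A_0$ from the tree, and cut all parent edges of length at least $\lambda_{j+1}$. A resulting component is \emph{small} if its total credit is less than $D$. The \emph{removed} items are those in $A_0$ or in a small component. We have $f\le2\lambda$ on $A_0$. An item of a small component has an ancestor in $A_0$ within tree distance $D$, so $f\le2D$ on all removed items.

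\item \emph{Segments.} The \emph{scale} of a removed item $v$ is the least power of two that is at least $\max\{f(v),\rad(v)\}$. Scales lie in $[\lambda/\Lambda^3,4D]$, so there are $O(L)$ of them. A \emph{segment} of scale $\delta$ is a set of removed items of scale $\delta$ whose locations have a closed tour of length at most $\delta$, and whose total fee is at most $\max\{\delta,\lambda\}$. Its \emph{cost} is $\delta$ plus its total fee. Partition the removed items of each scale into as few segments as possible.

\item \emph{Groups.} Assign each segment of scale $\delta$ to a hub within distance $4\delta$ of one of its items. The segments of scale $\delta$ assigned to $h$ form a group of level $j$ and scale $\delta$, with location $h$, radius $6\delta$ and fee $\lambda_{j+1}$. Its cost is the total cost of its segments. To obtain $P_{j+1}$, replace the members of each group by the group, placed at the position of its earliest member.
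\end{enumerate}
The members of a group are within $5\delta$ of its location. By induction, all its garages and the locations of all its descendants are within its radius. Its descendant groups have smaller scale.

\subsection{Analysis of the Hierarchy}

In the forests below, an edge between two items is an interval whose length is their distance. Dangling edges are allowed, and $|F|$ denotes the total length of $F$.

\begin{lemma}\label{lem:basic}
Fix a level $j$.
\begin{enumerate}
\item[(a)] Take any rooted tree on items that includes all items of $P_j$ in $B(x,\rho)$, with parent edge lengths $\ell(v)$ and with $\ell=\infty$ at the root. Then
\[
T_j(x,\rho)=O\Bigl(\sum_{v\in B(x,2\rho)}\bigl(\min\{\ell(v),\rho\}+\fee(v)\bigr)\Bigr).
\]
\item[(b)] The number of level-$j$ groups in $B(x,\rho)$ is $O(L)\cdot(1+T_j(x,3\rho)/Z_j)$.
\item[(c)] Let $Q$ be the union of some of the level-$j$ segments. Let $F$ be a forest containing $Q$ in which each $v\in Q$ can reach a point at $F$-distance $f(v)/8$. Then these segments have total cost $O(|F|+\fee(Q))$.
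\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that every component of a forest $N$ has length $\Omega(\delta)$. Walk around each component and cut the walk into pieces of length $\delta/2$. This splits the items of $N$ into $O(|N|/\delta)$ sets, each with a closed tour of length at most $\delta$.

For (a), let $N$ be the union of the upward paths of length $\rho$ from the items in $B(x,\rho)$. Then $|N|\le\sum_{v\in B(x,2\rho)}\min\{\ell(v),\rho\}$. Split $N$ with $\delta=\rho$, keep only the items in $B(x,\rho)$, and join the resulting tours at a cost of $O(\rho)$ each.

For (b), at most one hub in $B(x,\rho)$ has $f>\rho$. For the other hubs, the balls $B(h,2f(h))$ are disjoint subsets of $B(x,3\rho)$. Turn an optimal tour of the items in $B(x,3\rho)$ into a rooted path. By (a), each of these balls that does not contain the root accounts for $\Omega(Z_j)$ of $T_j(x,3\rho)$. Each hub has $O(L)$ groups.

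For (c), any subfamily of a minimum partition is a minimum partition of its union. So it suffices to exhibit a cheap partition of $Q$. An item of scale $\delta$ with radius greater than $\delta/2$ forms a segment by itself, of cost at most three times its fee. The other items of scale $\delta$ have $\delta/2<f\le\delta$. Let $N_\delta$ be the part of $F$ within $F$-distance $\delta/16$ of them. Every component of $N_\delta$ has length at least $\delta/16$. Since $f$ is 1-Lipschitz, each point of $F$ lies in at most two of the sets $N_\delta$. Split each $N_\delta$ as above, at a total cost of $O(|F|)$. Splitting further to obey the limit on fees adds $O(\fee(Q))$, as each fee is at most $\lambda_j$.
\end{proof}

\begin{lemma}\label{lem:pack}
For every garage $x$ and $\rho>0$ the following hold.
\begin{enumerate}
\item[(a)] If $100\lambda_j\le\rho$, then $T_j(x,\rho)=O(\mu\rho)$.
\item[(b)] The groups of scale at most $\rho$ in $B(x,\rho)$ have total cost $O(\mu\rho)+\tO(\rho)$.
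\item[(c)] All groups together cost $O(\mst(G))$. If $N_j$ is the number of level-$j$ groups, then $\sum_j\lambda_jN_j=O(L\log(zm))\cdot\mst(G)/z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call level $j$ \emph{low} if $100\lambda_{j+1}\le\rho$. Let $\rho_j=5\rho-10\sum_{i\le j}\lambda_i$. This is at least $4\rho$ whenever level $j-1$ is low. Define
\[
\Psi_j=\sum_{v\in P_j\text{ in }B(x,\rho_j)}\min\{c_j(v),\rho\},\qquad
\Gamma_j=\sum_{\substack{v\in P_j\text{ in }B(x,\rho_j)\\ v\text{ removed}}}\min\{c_j(v),D_j\}.
\]
For any $t$, join two garages if their distance is at most $t$. In Prim's order only the first garage of each resulting component has $\ell>t$. Integrating over $t\le\rho$ shows that, while $P_j$ consists of single garages,
\[
\Psi_j\le M:=\rho+\mst(B(x,5\rho))=O(\mu\rho).
\]

We claim that for each low level
\begin{equation}\label{eq:psi}
\Psi_{j+1}+\Gamma_j\le\Psi_j+\min\{\Psi_j/L,\ 2m\lambda_{j+1}\}.
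\end{equation}
There are three sources of new credit in $B(x,\rho_{j+1})$.
\begin{itemize}
\item A new group with earliest member $v$ has credit at most $c_j(v)+40D_j+\lambda_{j+1}$. Including the contribution of $v$ to $\Gamma_j$, the group adds at most $2\lambda_{j+1}$. By Lemma~\ref{lem:basic}(a) and the disjointness of the hubs' balls, there are $O(L\Psi_j/Z_j)$ such groups.
\item A surviving item whose parent is in $A_0$ gains at most $20\lambda_j$. It is the top of a component that is not small. The items of this component within distance $D_j+\lambda_{j+1}$ of the top contribute at least $D_j$ to $\Psi_j$.
\item A surviving item whose parent is in a small component gains at most $20D_j$. Its own parent edge has length at least $\lambda_{j+1}$.
\end{itemize}
The total gain is $O(\Psi_j/\sqrt\Lambda)\le\Psi_j/L$, and it is at most $2\lambda_{j+1}$ per item. Every other removed item pays for its term of $\Gamma_j$ with its term of $\Psi_j$. This proves \eqref{eq:psi}.

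The levels with $m\lambda_{j+1}\le\rho$ add $O(\rho)$ in total, and there are at most $L$ other low levels. Hence $\sum_{j\text{ low}}\Gamma_j=O(M)$, and $\Psi_j=O(M)$ whenever $100\lambda_j\le\rho$. For such $j$, Lemma~\ref{lem:basic}(a) gives $T_j(x,\rho)=O(M)$. This proves (a).

For (b), first consider a low level $j$. Let $F$ consist of the parent edges of the removed items in $B(x,\rho_j)$. Cut edges longer than $D_j$ down to length $D_j$, and let them dangle. Edges whose upper end is not one of these items also dangle. Let $v$ be a member of a group in $B(x,\rho)$, and let $t<D_j$ be the tree distance from $v$ to its lowest ancestor in $A_0$ (so $t=0$ if $v\in A_0$). That ancestor lies on a path of length $\lambda_j$ in $F$. So $v$ reaches $F$-distance $\max\{t,\lambda_j/2\}$, while $f(v)\le t+2\lambda_j$. By Lemma~\ref{lem:basic}(c) the level-$j$ groups in $B(x,\rho)$ cost $O(\Gamma_j)$. All low levels together therefore cost $O(M)$.

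Any other level with a group of scale at most $\rho$ has $\lambda_j\le\Lambda^3\rho$, so there are $O(1)$ such levels. For these levels and $r=O(\rho)$, Lemma~\ref{lem:basic}(b) gives
\[
T_{j+1}(x,r)\le T_j(x,r)+O(L\lambda_{j+1})\bigl(1+T_j(x,3r)/Z_j\bigr)\le2T_j(x,3r)+\tO(\rho).
\]
Starting from (a), we get $T_j(x,6\rho)=O(\mu\rho)+\tO(\rho)$ at each of them. Now apply Lemma~\ref{lem:basic}(c), with $F$ a path along an optimal tour of the items in $B(x,6\rho)$ together with a dangling edge of length $\rho$. This proves (b).

For (c), take $\rho=100\,\mst(G)$, so that $B(x,\rho)=G$ and $M=O(\mst(G))$. At the first level $j$ that is not low, $\tau(P_j)=O(M)<Z_j$. So no group is formed at this or any later level, and all groups cost $O(M)$. Finally, $\lambda_jN_j\le\min\{m\lambda_j,O(LM/z)\}$ at the low levels, and summing gives the last claim.
\end{proof}

\paragraph{Pool Definition:}
Given $\theta>0$, let $s=\log_\Lambda\theta$ and $b_i=100^{\,i-s+2}\theta$. The \emph{top level} for $\theta$ is $\lceil s\rceil+2$. A group of level $i$ is \emph{$\theta$-admissible} if $i$ is at most the top level and its scale is at most $b_i$. Since $b_i$ increases with $\theta$, an admissible group stays admissible when $\theta$ grows. The \emph{$\theta$-pool} of a garage $y$ contains, for each garage of $B(y,\theta)$, the highest $\theta$-admissible group containing it, or the garage itself if there is none.

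\begin{lemma}\label{lem:pool}
The items of the $\theta$-pool of $y$, and all their descendants, lie within distance $O(\theta)$ of $y$. Each group among them has scale $O(\theta)$ and a level $i$ with $\lambda_i<\Lambda^3\theta$. Without its top-level groups, the pool has $\tau=\tO(z\theta)$. The whole pool has $\tau=\tO(z+\mu/z^2)\cdot\theta$.
\end{lemma}

\begin{proof}
Let $j+1$ be the top level, so that $\Lambda\theta\le\lambda_j<\Lambda^2\theta$ and $b_{j+1}<100^5\theta$. The first two claims follow. All pool items lie in $B(y,\rho)$, where $\rho=7\cdot100^5\theta$ is much smaller than $\lambda_j$. Every group of level $i\le s-1$ is admissible, because $b_i\ge\lambda_{i+1}\ge4D_i$.

Consider a pool item $v$ that is removed at a level $i\le j+1$. The group that it joins is not admissible. So $i>s-1$, which gives $b_i>100\theta$, and the scale of $v$ at level $i$ exceeds $b_i$. On the other hand $\rad(v)\le6b_{i-1}=0.06\,b_i$. Hence $f_i(v)>b_i/2$. As $b_i/2\ge\lambda_i/\Lambda^3$, this means that $T_i(v,b_i/2)<Z_i$. All pool items removed at level $i$ lie within $0.07\,b_i$ of $y$, so together they have $\tau<Z_i$. There are at most four such levels.

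Every other pool item is a top-level group or survives level $j+1$. The survivors are not crowded at that level and are within $\lambda_{j+1}$ of each other, so they have $\tau<Z_{j+1}$. This proves the third claim.

For the last claim we count the top-level groups. By Lemmas~\ref{lem:basic}(b) and~\ref{lem:pack}(a), there are $O(L)(1+\mu/z)$ level-$j$ groups in $B(y,3\rho)$. The survivors of level $j$ in this ball have $\tau<Z_j$. Therefore
\[
T_{j+1}(y,3\rho)\le Z_j+O(L)(1+\mu/z)\lambda_{j+1}.
\]
By Lemma~\ref{lem:basic}(b) again, $B(y,\rho)$ contains $\tO(1+\mu/z^2)$ groups of level $j+1$. Each adds $\tO(\theta)$ to $\tau$.
\end{proof}

\section{Itinerant Car Problem}\label{sec:icp}

In this section every car arrives at a garage, called its \emph{origin}. We define algorithm $\mathcal A$ in Section~\ref{sec:defA} and analyze it in Section~\ref{sec:anA}. Section~\ref{sec:B} modifies it to obtain algorithm $\mathcal B$.

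\subsection{Algorithm $\mathcal A$}\label{sec:defA}

Algorithm $\mathcal A$ uses the hierarchy with $z=\Lambda^2\mu^{1/3}$, and a parameter $\alpha$ that we fix in Theorem~\ref{thm:A}. We first describe four ingredients.

\paragraph{Commits.}
We run Robust Matching \cite{R16}, in flow form, on the cars that have \emph{committed}. It maintains an integer flow $\varphi$ between garages. The load of $g$ is the number of committed cars with origin $g$, plus its inflow, minus its outflow. A garage is \emph{open} if its load is below its capacity.

For all $a\ne b$ there is a forward arc $a\to b$ of cost $2d(a,b)$. If $\varphi(a,b)>0$, there is also a backward arc $b\to a$ of cost $-d(a,b)$. Let $u(g)$ be the least cost of a path from $g$ to an open garage. To commit a car, we send one unit along a cheapest simple path from its origin to an open garage, its \emph{terminal}.

The old function $u$ remains a feasible potential after a commit. So, by induction, there are no negative cycles, $u$ never decreases, and
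\begin{equation}\label{eq:u}
\begin{gathered}
u\ge0,\qquad u=0\text{ at open garages},\qquad |u(a)-u(b)|\le2d(a,b),\\
u(a)-u(b)\ge d(a,b)\quad\text{whenever }\varphi(a,b)>0.
\end{gathered}
\end{equation}
If the last open garage closes, we keep the old $u$.

\paragraph{Cores and reach.}
After each arrival, fix an optimal assignment of the cars so far. Join two garages if they have ever been paired by one of these assignments or by an arc of a commit path. The components of this graph are the \emph{cores}, and $K(x)$ is the core of $x$. The \emph{reach} of $x$ is
\[
R(x)=\max_{K}\bigl(\diam(K)-\gamma\,d(x,K)\bigr),
\]
where the maximum is over cores and $\gamma\le1/128$ is a small absolute constant. The function $R$ is $\gamma$-Lipschitz, never decreases, and satisfies $R(x)\ge\diam(K(x))$.

\paragraph{Cells.}
A \emph{rank} is a power of two. For each rank $\theta$, apply Theorem~\ref{thm:ap} with a value $\pi_\theta=\Omega(\theta/L)$ for which the clusters have diameter at most $\theta/10$. Assign each garage to a cluster containing its $\pi_\theta$-ball. The garages assigned to one cluster form a \emph{$\theta$-cell}. Choose one of them, $y$, as the center, and call $B(y,\theta)$ the \emph{target} of the cell.

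\paragraph{Grades.}
Each space has a \emph{grade}, which never decreases. Empty spaces have grade $0$, and the spaces of committed cars have grade $\infty$. A space is \emph{$\theta$-available} if its grade is less than $\theta$.

\paragraph{Algorithm $\mathcal A$ Definition:}
A car is free, a walker, a resident, or committed. An arriving car is free, and it is the \emph{active} car. If the active car takes an occupied space, the previous holder is evicted and becomes active. If it takes an empty space, the step ends. An active car with origin $x$ behaves as follows.
\begin{itemize}
\item \emph{A free car} stands at $x$. If $u(x)=0$, it commits. Otherwise let $\theta^+$ be the least rank that is at least $\alpha u(x)$, and let $\theta\le\theta^+$ be the largest rank with $\theta\le64R(x)$.
\begin{itemize}
\item If the target of the $\theta$-cell of $x$ has a $\theta$-available space, the car begins a \emph{walk} of rank $\theta$ and becomes a walker.
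\item If not, and $\theta=\theta^+$, the car commits.
\item Otherwise it begins a \emph{stay} of rank $\theta$ and becomes a resident.
\end{itemize}
A committing car drives to its terminal, takes a space of finite grade, and sets that grade to $\infty$.

\item \emph{A walker} of rank $\theta$ visits the items of the $\theta$-pool of its cell's center along a shortest tour. It then returns to $x$ and becomes free.

To visit a garage, it takes a $\theta$-available space there, if one exists, and sets its grade to $\theta$. Whenever it is evicted it repeats this, and it moves on when no such space is left.

To visit a group, it repeatedly \emph{picks} a segment of the group that contains a $\theta$-available space. It drives from the group's location to the segment, visits the segment's items along their tour, and drives back. It leaves the group when no such segment is left. It always picks a segment that has been picked least often by walkers of rank $\theta$, breaking ties in favor of segments that no walker has ever picked.

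\item \emph{A resident} of rank $\theta$ has \emph{expired} if $R(x)\ge\theta/2$. An active resident that has expired returns to $x$ and becomes free. Any other active resident takes a space in $K(x)$ that is held by a walker whose origin is outside $K(x)$, and sets its grade to $128\theta$.
\end{itemize}

\subsection{Analysis of Algorithm $\mathcal A$}\label{sec:anA}

By Lemma~\ref{lem:pool}, the route of a rank-$\theta$ walker lies within $O(\theta)$ of its origin, where $R\ge\theta/64$. We choose $\gamma$ so small that
\begin{equation}\label{eq:reach}
R(g)\ge\theta/128\quad\text{at every garage $g$ on the route of a walker of rank $\theta$.}
\end{equation}

\begin{lemma}\label{lem:wd}
Algorithm $\mathcal A$ is well defined. If a resident of rank $\theta$ holds a space on the route of a walker of rank greater than $128\theta$, then the resident has expired.
\end{lemma}

\begin{proof}
Each core has enough capacity for the cars that originate in it. Its spaces of grade $\infty$ are held by exactly its own committed cars. In particular, if $x$ is the origin of a free car and $K(x)=\{x\}$, then $x$ is open. So $u(x)>0$ implies $R(x)>0$, and $\theta$ exists.

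A stay of rank $\theta$ begins with $R(x)<\theta/32$, and with no $\theta$-available space in $B(x,0.9\theta)$. Until the resident expires, $K(x)\subseteq B(x,\theta/2)$ and $R<\theta$ on $K(x)$. By \eqref{eq:reach}, every walker whose route meets $K(x)$ then has rank less than $128\theta$. This proves the second claim.

While this resident is active and has not expired, $K(x)$ has no empty space and the resident holds none. So some space of finite grade in $K(x)$ is held by a car from another core. Residents park only in their own cores, so this car is a walker. The grade of the space equals the walker's rank, and so the resident strictly raises it.

Within a step, $u$ and $R$ are fixed between consecutive commits. During that time only finitely many ranks occur, and every eviction raises a grade. So each step ends.
\end{proof}

The next lemma rests on the alternating path argument of \cite{NR17}.

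\begin{lemma}\label{lem:cores}
The final cores satisfy $\sum_K\diam(K)\le18\,\Opt$.
\end{lemma}

\begin{proof}
Let $\varphi^*$ be the final optimal assignment, viewed as a flow. Every edge of the graph defining the cores is an arc of some flow $\varphi$ that has a potential satisfying \eqref{eq:u}. For the optimal assignments this follows from linear programming duality.

Add to $\varphi$ the reversed $\varphi^*$-arcs of the cars that $\varphi$ serves, and decompose the result into paths and cycles. Each path starts at a garage that is open for $\varphi$, where the potential is zero. The potential falls by at least the length of each $\varphi$-arc, and rises by at most twice the length of each reversed arc. So a path or cycle with $\varphi^*$-length $t$ has total length at most $3t$. It lies in one final core, and in a ball of radius $3t$.

Fix a final core $K$, and choose such a ball for each of its edges. Select disjoint balls greedily in order of decreasing radius. Their values $t$ sum to at most the cost of $\varphi^*$ within $K$. After tripling the radii, each edge of $K$ lies in one of the selected balls. As $K$ is connected, $\diam(K)\le18\sum t$.
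\end{proof}

We use the following notation.
\begin{itemize}
\item $Y$ is the total movement, and $W$ is the part of it made by walkers.
\item $H$ is the total length of all commit paths, counting every arc positively.
\item $S$ is the sum of the ranks of all walks and stays.
\item $E$ is the total cost of the distinct groups that walkers visit.
\end{itemize}

\begin{lemma}\label{lem:count}
$S=O(L^3)\cdot(\alpha\,\Opt+H)$.
\end{lemma}

\begin{proof}
Fix a $\theta$-cell, and let $n$ be the number of walks of rank $\theta$ begun by cars originating in it. Once one of these walks ends, the target has no $\theta$-available space. So all $n$ walks are in progress when the last one begins. The same holds for stays. Indeed, when the last stay begins, $R<\theta/32$ at one garage of the cell, so $R<\theta/2$ throughout the cell and none of the residents has expired. In both cases there is a moment with $n$ uncommitted cars whose origins lie in the cell and have $u\ge\theta/(2\alpha)$. Let $u$ and $\varphi$ refer to this moment.

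For a 2-Lipschitz function $h$ on $G$ and $t>0$, there is a nondecreasing $(2/t)$-Lipschitz function $\chi:\mathbb R\to[0,1]$ with $\chi(0)=0$ and $\chi(t)=1$, such that $\chi(h(a))=\chi(h(b))$ whenever $d(a,b)\le t/(2m^2)$. To construct it, use slope zero between $h(a)$ and $h(b)$ for each such pair, which covers at most half of $[0,t]$, and a constant slope on the rest of $[0,t]$.

Let $p=\chi\circ h$ for $h=u$ and $t=\theta/(2\alpha)$. Let $q=1-\chi\circ h$, where now $h$ is the distance to the cell and $t=\pi_\theta$. Then $q$ vanishes outside the cell's cluster. The product $\psi=pq$ equals $1$ at the $n$ origins and vanishes at open garages.

At a garage that is not open, the number of uncommitted cars is at most the net outflow of $\varphi^*$ minus the net outflow of $\varphi$. Multiply by $\psi$ and sum over the garages. Since $p(b)\le p(a)$ whenever $\varphi(a,b)>0$, we obtain
\begin{align*}
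n&\le\sum_{a,b}\varphi^*(a,b)\bigl(\psi(a)-\psi(b)\bigr)+\sum_{a,b}\varphi(a,b)\bigl(\psi(b)-\psi(a)\bigr)\\
&\le\sum_{a,b}\varphi^*(a,b)\,q(a)\,|p(a)-p(b)|+\sum_{a,b}(\varphi^*+\bar\varphi)(a,b)\,|q(a)-q(b)|.
\end{align*}
Here $\bar\varphi\ge\varphi$ counts all uses of forward arcs over the whole execution, so it has total length at most $H$.

Multiply by $\theta$ and sum over all cells and ranks. A pair at distance $d$ contributes to $O(L)$ cells of each rank. In each of them
\[
\theta|p(a)-p(b)|\le\min\{\theta,O(\alpha d)\},\qquad\theta|q(a)-q(b)|\le\min\{\theta,O(Ld)\}.
\]
These two terms vanish once $\theta>4m^2\alpha d$ and $\pi_\theta>2m^2d$, respectively. Summed over ranks, they are therefore $O(L\alpha d)$ and $O(L^2d)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:walk}
$W=O(E+\kappa S)$ for some $\kappa=\tO(\mu^{1/3})$ with $\kappa\ge1$ that does not depend on $\alpha$.
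\end{lemma}

\begin{proof}
The \emph{price} of a walk is the length of its outer tour plus the fees of its pool. By Lemma~\ref{lem:pool}, this is $\tO(\mu^{1/3})$ times its rank. The price of a pick of a segment of scale $\delta$ is $11\delta$ plus the fees of the segment. At level $j$ this is at most $48D_j$. Prices cover all movement of walkers, and they also prepay the fee of a group once for each visit to it.

The first-ever picks of segments have total price $O(E)$. Fix a group of level $j$ with $\sigma\le m$ segments, and let $n_\theta$ be the number of visits to it by walkers of rank $\theta$. Let $n=\sum_\theta n_\theta$. The remaining picks in this group are of three kinds.

\emph{Repeated picks by one rank.} A walker of rank $\theta$ leaves a segment only when the segment has no $\theta$-available space. Consider the first time that rank $\theta$ picks a segment that it has already picked $h\ge1$ times. Every segment with a $\theta$-available space then contains at least $h$ walkers of rank $\theta$, so there are at most $n_\theta/h$ such segments. The number of repeated picks is therefore at most
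\[
\sum_{h=1}^{n_\theta}\min\{\sigma,n_\theta/h\}=O(Ln_\theta).
\]

\emph{First picks by a rank $\theta>m\lambda_{j+1}$.} Each level has at most $m$ segments. Over all groups, such picks by rank $\theta$ have total price $O(\theta)$. We charge this to one walk of rank $\theta$.

\emph{First picks by a rank $\theta\le m\lambda_{j+1}$ of segments picked before.} Visitors have rank greater than $\lambda_j/\Lambda^3$, so there are $O(L)$ such ranks. Fix one, and consider the moment of its first pick of this kind. By the tie-breaking rule, every segment that still has a $\theta$-available space has been picked before. It suffices to count these segments. At most $n$ of them contain a walker that is in the middle of a pick.

Any other such segment has been completed by a walker of some rank $\theta'>\lambda_j/\Lambda^3$. So it has a space with grade in $[\theta',\theta)$. A walker holding this space would have rank at least $\theta'$. As admissibility is monotone in the rank, that walker would have reached the space through a pick of this segment, and this pick would still be in progress. Hence the space is held by a resident, whose rank is at least $\theta'/128$.

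We charge the pick to this resident's stay. By Lemma~\ref{lem:wd} the resident has expired, so it holds no other space during the rest of the stay. The stay is thus charged by at most one group per level, for $O(L)$ ranks each, and only at levels where $\lambda_j$ is $\tO(1)$ times its rank. All these charges sum to $\tO(S)$.

What is left is $O(Ln)$ picks, of total price $O(LD_j)\cdot n\le\lambda_{j+1}n$. The prepaid fees cover them.
\end{proof}

\begin{lemma}\label{lem:commit}
$Y=H+O(W+S)$ and $\alpha H=O(Y+S)$, where the first is an upper bound on $Y$.
\end{lemma}

\begin{proof}
The movement of the active cars during a step forms one continuous path. Committing cars move at most $H$ in total. Residents that return to their origins move at most $S$ in total.

Suppose a resident of rank $\theta$ with origin $x$ takes a space. This costs at most $\theta$, and it evicts a walker inside $B(x,\theta/2)$. Follow the movement until a walk ends, a resident is evicted, or the step ends. Only walkers move during this period, and the periods of different resident moves are disjoint. If the period has length at least $0.4\theta$, we charge the move to it.

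Otherwise the period stays inside $B(x,0.9\theta)$, where all grades are at least $\theta$. It cannot end at an empty space. So either a walk of rank at least $\theta$ ends, or a walker evicts a resident of rank at least $\theta/128$. In the latter case that resident has expired by Lemma~\ref{lem:wd}, and its stay ends. We charge the move to the walk or stay that ends. This proves the first bound.

Now suppose a car with origin $x$ commits with $u(x)>0$. Then all grades in $B(x,0.9\theta)$ are at least $\theta$, where $\theta=\theta^+\ge\alpha u(x)$. Follow the movement from $x$ until the next commit or the end of the step. If it has length at least $0.9\theta$, we charge $\theta$ to it.

Otherwise the movement stays in the ball, so the step cannot end and there is a next commit. The car making that commit was evicted during this period from a space of grade at least $\theta$, and then became free. So a walk or stay of rank at least $\theta/128$ ended during the period, and we charge $\theta$ to it. These periods are also disjoint, so $\alpha\sum u(x)=O(Y+S)$, where the sum is over all commits.

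A backward arc cancels an earlier use of a forward arc. So the total length of the backward arcs used is at most the total length of the forward arcs used. Hence $\sum u(x)$ is at least the forward length, which is at least $H/2$.
\end{proof}

\begin{theorem}\label{thm:A}
For a suitable $\alpha$, algorithm $\mathcal A$ has cost $(O(\mu)+\tO(1))\cdot\Opt$.
\end{theorem}

\begin{proof}
Let $\alpha=CL^3\kappa$ for a large constant $C$. By Lemmas~\ref{lem:walk} and~\ref{lem:commit}, $\alpha H=O(H+E+\kappa S)$, and so $H=O(E+\kappa S)/\alpha$. Lemma~\ref{lem:count} now gives
\[
\kappa S\le O(1/C)\cdot(\alpha^2\,\Opt+\alpha H)\le O(1/C)\cdot(\alpha^2\,\Opt+E+\kappa S).
\]
For large $C$ the last term can be absorbed on the left, and we conclude that
\begin{equation}\label{eq:master}
Y=O(E+\alpha^2\,\Opt)=O(E)+\tO(\kappa^2)\cdot\Opt.
\end{equation}

It remains to bound $E$. A walker of rank $\theta$ with origin $x$ has $\theta\le64R(x)$. So there is a final core $K$ with $\theta\le64\,\diam(K)$ and $d(x,K)\le\diam(K)/\gamma$. By Lemma~\ref{lem:pool}, every group that this walker visits has scale $O(\diam(K))$ and lies within $O(\diam(K))$ of a fixed garage of $K$. Lemmas~\ref{lem:pack}(b) and~\ref{lem:cores} give
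\[
E\le\sum_K\bigl(O(\mu)+\tO(1)\bigr)\diam(K)=\bigl(O(\mu)+\tO(1)\bigr)\cdot\Opt.
\]
Finally, $\kappa^2=\tO(\mu^{2/3})$, and $\mu^{2/3}t\le\mu+t^3$ for all $t\ge0$.
\end{proof}

\subsection{Algorithm $\mathcal B$ and Its Analysis}\label{sec:B}

For the additive bound, walkers need not stay near the cores. This lets them share the work of touring the top-level groups.

\paragraph{Algorithm $\mathcal B$ Definition:}
Algorithm $\mathcal B$ differs from $\mathcal A$ in three ways.
\begin{itemize}
\item It takes $z$ to be a sufficiently large constant power of $\Lambda$.
\item It takes $R=\infty$, so there are no residents.
\item For each rank $\theta$ it fixes a second cover from Theorem~\ref{thm:ap}, with $\pi=O(\theta)$ large enough that every $\theta$-pool lies in one cluster. The $\theta$-admissible top-level groups located in a cluster form a \emph{depot}. A walker of rank $\theta$ skips the top-level groups of its pool, and instead visits a depot that contains them all. It treats the depot as a group with one segment per member, located at any garage of the cluster.
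\end{itemize}

\begin{theorem}\label{thm:B}
For a suitable $\alpha$, algorithm $\mathcal B$ has cost $O(\mst(G))+\tO(1)\cdot\Opt$.
\end{theorem}

\begin{proof}
A finished walk still leaves no available space in its target. A walker still reaches each garage through the highest admissible group containing it. So the proofs of Lemmas~\ref{lem:count}, \ref{lem:walk} and~\ref{lem:commit} apply, once we price the walks and the picks in depots.

By Lemma~\ref{lem:pool}, a walk of rank $\theta$ now has price $\tO(z\theta)$. A pick in a depot has price $\tO(\theta)$. Each depot is used by a single rank, so it has $O(L)$ repeated picks per visit, and we charge these to the walks.

A level-$j$ group belongs to $O(L)$ depots for each of $O(L)$ ranks, and these ranks are at most $\lambda_j$. By Lemma~\ref{lem:pack}(c), the first-ever picks in depots have total price
\[
\tO(1)\sum_j\lambda_jN_j=\tO(\log z)\cdot\mst(G)/z,
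\]
which is $O(\mst(G))$ by the choice of $z$. The same lemma gives $E=O(\mst(G))$. Thus $W=O(\mst(G)+\kappa S)$ with $\kappa=\log^{O(1)}m$. The derivation of \eqref{eq:master}, with $\mst(G)$ in place of $E$, completes the proof.
\end{proof}

\section{Online Transportation Problem}\label{sec:otp}

We now combine the two algorithms and make the assignments irrevocable.

\paragraph{Algorithm $\mathcal C$ Description:}
Algorithm $\mathcal C$ simulates the following itinerant algorithm. Each car first drives to its nearest garage, which becomes its origin. Let $\Opt'_t$ be the optimal cost for the first $t$ origins. While $\mu\cdot\Opt'_t\le\mst(G)$, the cars follow $\mathcal A$. When this first fails, they move to the configuration of $\mathcal B$ on the same input, and they follow $\mathcal B$ from then on.

Let $I_t$ be the set of spaces that the simulation occupies after step $t$, and let $J_t$ be the set of spaces that $\mathcal C$ has assigned. When car $t$ arrives at $x_t$, algorithm $\mathcal C$ computes a minimum-cost matching between $J_{t-1}\cup\{x_t\}$ and $I_t$ in which every space of $J_{t-1}\cap I_t$ is matched to itself. By the triangle inequality, this restriction does not increase the minimum. The car is assigned to the partner of $x_t$, which is an empty space.

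\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi_t$ be the cost of a minimum matching between $J_t$ and $I_t$. The matching computed in step $t$ costs at most $\Phi_{t-1}$ plus the simulated movement in that step. It costs at least $\Phi_t$ plus the amount that $\mathcal C$ pays. Summing over $t$ shows that $\mathcal C$ pays no more than the simulation.

Driving to the origins costs at most $\Opt$ in total, and $\Opt'_t\le2\,\Opt$ for all $t$. If the switch never happens, Theorem~\ref{thm:A} gives the claim. Otherwise $\mst(G)<2\mu\cdot\Opt$. By Theorem~\ref{thm:A}, the cost before the switch is $O(\mst(G))+\tO(1)\cdot\Opt$. The switch costs at most what $\mathcal A$ and $\mathcal B$ have paid up to then, since each car can travel by way of its origin. Theorem~\ref{thm:B} bounds the rest.
\end{proof}

We finish with the lower bound of \cite{NR17}, in a form that allows arbitrary capacities.

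\begin{theorem}\label{thm:lower}
For all garages and capacities, every deterministic online transportation algorithm has competitive ratio at least $\mu$. Moreover, there is an input on which it pays at least $\mst(G)$ while $\Opt\le\diam(G)$.
\end{theorem}

\begin{proof}
Fix $A\subseteq G$ with $|A|\ge2$. First send $c_g$ cars to each garage $g\notin A$. An algorithm that moves any of these cars is not competitive, because the input can be completed with $\Opt=0$. So assume that it moves none.

Send one car to a garage $a\in A$. Then repeatedly send a car to the garage where the previous car was parked, until all spaces are taken. The parking places form a path that starts at $a$ and visits all of $A$, so the algorithm pays at least $\mst(A)$. Offline, the car sent to $a$ can take the space that was filled last, and every other car can park where it arrives. Hence $\Opt\le\diam(A)$. Taking $A$ to attain $\mu$ proves the first claim, and taking $A=G$ proves the second.
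\end{proof}

\end{document}
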